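\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\tz}{\tau^{\circ}}
\newcommand{\xz}{x^{\circ}}
\newcommand{\pz}{p^{\circ}}
\setlist{noitemsep,topsep=2pt}

\title{Thinking and Doing without Concavity:\\ A Unique Policy and When to Think Only Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent facing a deadline divides her effort between a risky idea (doing) and the search for an alternative (thinking). Carnehl and Schneider (2023) show that she does, thinks, and does again if the value of an alternative is sufficiently concave in the time left and the prize is large. They obtain uniqueness under a further assumption. We drop all three hypotheses. The optimal policy is always unique and follows a belief cutoff that depends only on the time left. We give a necessary and sufficient condition for the do--think--do pattern. When it fails, the agent may think and do simultaneously. If the alternative is a second arm with the same prize and cost and a nonincreasing hazard rate, and she keeps her first idea, the pattern always holds.
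\end{abstract}

\begin{quote}
Act as a man of thought and think as a man of action.\\ ---\emph{Henri Bergson}
\end{quote}

\section{Introduction}

A founder has a year of funding and a product that may be flawed. She can keep trying to launch it, or she can look for a different product. A discovery is worth only what she can make of it in the remaining months, and that worth can depend on time in many ways. A new product may be slow to develop but very profitable. It may also need several rounds of testing, so that the first months are nearly useless and later ones decisive.

Does the founder have a single best plan in such cases? Should she still confine her search to one uninterrupted period? Should she ever pursue both routes at once?

Carnehl and Schneider (2023), henceforth CS, introduce a bandit model of this problem. A \emph{doing} arm yields a solution at rate $\lambda$ if it is good, which has prior probability $\bar p$. A \emph{thinking} arm yields progress at rate $\mu$, worth $V(\tau)$ when time $\tau$ remains. Their main result has two parts.\footnote{These are their Propositions 3 and 4. All numbering refers to arXiv:2111.07451.} First, if $-V''/V'\ge\lambda\bar p$ and the prize is so large that the agent never stops working, the optimal policy is \emph{do--think--do}, where the first phase or the first two may be absent. Second, the policy is unique and computable under their Assumption 1, which bounds $V(\infty)$ and, for $\mu>\lambda$, imposes a monotonicity condition involving $V''$.

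Our first contribution is to solve the model without these hypotheses. The value of progress may be convex, S-shaped, or unbounded, and the agent may quit. After a change of variables, her problem is strictly concave whatever the curvature of $V$. The optimal policy is therefore unique, and the first-order condition is sufficient. A single continuous cutoff $p^*(\tau)$ describes the policy for all priors and deadlines: she does above it and thinks below it (Proposition~\ref{p:main}).

Our second contribution is to determine the scope of do--think--do. The pattern holds for all deadlines and all priors up to $\bar p$ if and only if an explicit integral never passes from negative to positive values (Proposition~\ref{p:exact}). The cutoff then has an explicit description. For exponential conversion, the leading example of CS, we determine the shape of the policy for all parameters (Proposition~\ref{p:exp}). A new phase appears in which effort is split between the arms. This also corrects a numerical example in CS.

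Two further results delimit these findings. Any effort path before the final doing phase is optimal for some increasing $V$, and the constant $\lambda\bar p$ in the concavity condition cannot be lowered (Proposition~\ref{p:any}). In contrast, if progress unlocks an arm with the same prize and cost and a nonincreasing hazard rate, and the agent keeps the old arm, the policy is always do--think--do (Proposition~\ref{p:recall}).

\paragraph{Related Literature.} The model is due to CS. So are the switching function, its law of motion, and the indifference condition for the final phase, all of which we use in rescaled form. The doing arm is the exponential bandit of Keller, Rady and Cripps (2005). Bonatti and H\"orner (2011) apply optimal control to such arms, and cutoff rules for finite-horizon bandits with a stationary safe arm go back to Bradt, Johnson and Karlin (1956).

The closest later paper is Kim and Taylor (2026). They show that the choice between a direct and a two-stage route switches at most twice. Their arrival rates are known, so there is no belief to track. Wu (2026) finds that an agent revisits old approaches and splits effort when she learns about a problem's difficulty, and split attention also arises in Che and Mierendorff (2019). Neither result is driven by a deadline.

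Two standard ideas enter our concavity argument. We remove the control from the objective by integration by parts, as in Spence and Starrett (1975). We also use the fact that payoffs in a given state are linear in occupation probabilities, as in Manne (1960).

\paragraph{Roadmap.} Section~\ref{s:model} presents the model and Section~\ref{s:analysis} the main results. Section~\ref{s:app} treats exponential conversion. Section~\ref{s:disc} examines the assumptions, and Section~\ref{s:final} concludes. Proofs are in the appendix.

\section{Model}\label{s:model}

\paragraph{Setting.} We index time by the time remaining, $\tau\in[0,T]$. There is no discounting. The agent chooses measurable efforts $a_\tau,b_\tau\ge0$ on doing and thinking, with $a_\tau+b_\tau\le1$, at flow cost $c(a_\tau+b_\tau)$. A solution worth $B$ arrives at rate $\lambda a_\tau$ if the doing arm is good, and never otherwise. Progress worth $V(\tau)$ arrives at rate $\mu b_\tau$. Either arrival ends the problem. The constants $\lambda,\mu,c$ are positive, and $\bar p\in(0,1)$.

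The function $V$ is continuously differentiable and nondecreasing, with $V(0)=0$. Beyond this, we assume only that each arm can cover its cost: $\lambda B>c$, and there is a $\tz$ with $\mu V(\tz)=c$ and $V'(\tz)>0$. These conditions hold throughout CS.

Pauses never help. Running the same sequence of efforts at full intensity and resting at the end preserves all arrival probabilities and expected costs, and brings progress forward. A \emph{policy} therefore consists of full effort up to a freely chosen quitting time. We identify policies that agree almost everywhere.

\paragraph{Payoffs.} Let $x=(1-p)/p$ be the odds against the doing arm at belief $p$, and let $\bar x$ correspond to $\bar p$. Let $G_\tau$ be the probability of no arrival so far, given a good arm. With primes denoting derivatives in $\tau$,
\begin{equation}\label{e:state}
x_\tau'=-\lambda a_\tau x_\tau,\qquad G_\tau'=(\lambda a_\tau+\mu b_\tau)G_\tau,\qquad x_T=\bar x,\quad G_T=1 .
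\end{equation}
The expected payoff is $\bar pJ$, where
\begin{gather*}
J=\int_0^TG_\tau\big[a_\tau D(x_\tau)+b_\tau P(\tau,x_\tau)\big]d\tau,\\
D(x)=\lambda B-c(1+x),\qquad P(\tau,x)=(1+x)(\mu V(\tau)-c).
\end{gather*}
Doing breaks even at the belief $\pz=c/(\lambda B)$, whose odds we denote by $\xz$. Following CS, we call the final doing phase a \emph{Hail Mary}. Here it lasts until the deadline or until the belief falls to $\pz$, whichever comes first. In patterns such as do--think--do, any phase may be empty.

\section{Analysis}\label{s:analysis}

\subsection{The Agent's Problem}

Write $u^\pm=\max\{\pm u,0\}$ and $K=B+c/\mu$. We use three explicit functions:
\begin{align*}
Z(\tau,x)&=\int_0^\tau e^{-\lambda s}D^+(xe^{\lambda s})\,ds,\\
H(\tau,x)&=P(\tau,x)-\mu Z(\tau,x)-\partial_\tau Z(\tau,x),\\
g(\tau,x)&=\mu\big[(1+x)(V'(\tau)+c)-\lambda(K-V(\tau))\big].
\end{align*}
The first is the value of a Hail Mary. The second is the gain from thinking for an instant before starting one. The third is the gain from placing an instant of thinking just before, rather than just after, an instant of doing. Note that $g$ is strictly increasing in $x$.

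Given $a:[\tz,T]\to[0,1]$ and $b=1-a$, define the \emph{relative preference for thinking} by
\begin{equation}\label{e:y}
y_\tau'=g(\tau,x_\tau)-(\lambda a_\tau+\mu b_\tau)y_\tau,\qquad y_{\tz}=h(x_{\tz}),
\end{equation}
where $h(x)=H(\tz,x)+D^-(x)$. The first-order condition is that, almost everywhere,
\begin{equation}\label{e:foc}
a_\tau=1\ \text{ if }y_\tau<0,\qquad a_\tau=0\ \text{ if }y_\tau>0 .
\end{equation}

\subsection{Optimal Policy}

\begin{proposition}[Uniqueness and Cutoff]\label{p:main}
For every deadline and prior there is exactly one optimal policy. The agent works while $\tau>\tz$ and uses the Hail Mary once $\tau\le\tz$. On $[\tz,T]$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item An allocation $a$ is optimal if and only if it satisfies \eqref{e:foc}.
\item There is a continuous $p^*:[\tz,\infty)\to[\pz,1]$, independent of $T$ and $\bar p$, such that $a$ is optimal if and only if, almost everywhere, $a_\tau=1$ when $p_\tau>p^*(\tau)$ and $a_\tau=0$ when $p_\tau<p^*(\tau)$.
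\item At almost every time at which effort is split, $g(\tau,x_\tau)=0$.
\item A higher prior weakly raises $a_\tau$ at almost every $\tau$.
\end{enumerate}
\end{proposition}

For intuition, suppose that $\mu\ne\lambda$ and that the agent never quits, and let her choose the path of $G$ directly. Her constraints are then linear, and so is her payoff if the arm is good. If the arm is bad, she loses $V'+c$ per unit of time until progress arrives. The probability that it has not yet arrived is a multiple of $G^{\mu/(\mu-\lambda)}$. This exponent lies outside $[0,1]$, so the loss is strictly convex in $G$. The curvature of $V$ plays no role.

Concavity also reduces the computation to a search over one number.

\paragraph{Algorithm.} Fix $\varepsilon>0$.
\begin{enumerate}
\item Given $z$, set $x_{\tz}=z$ and $y_{\tz}=h(z)$. Integrate the equations for $x$ and $y$ up to $T$, using $a_\tau=\min\{1,y_\tau^-/\varepsilon\}$.
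\item Find $z\in[\bar x,\bar xe^{\lambda T}]$ with $x_T=\bar x$ by bisection.
\end{enumerate}

\begin{corollary}\label{c:alg}
Such a $z$ exists, and the resulting policy loses at most $\varepsilon T/4$ relative to the optimum.
\end{corollary}

\subsection{When the Agent Thinks Only Once}

Fix $\bar p>\pz$.\footnote{With a prior of at most $\pz$, the agent thinks until $\tz$ and quits; see Lemma~\ref{l:paths}.} Let $\xi=(1-p^*)/p^*$ be the cutoff in odds. For $\tau\ge\tz$ and $x\in[\bar x,\xz]$, define
\[
\chi(\tau)=\inf\{z>0:H(\tau,z)\ge0\},\qquad \sigma(x)=\inf\{\tau\ge\tz:\chi(\tau)\le x\},
\]
with $\inf\emptyset=\infty$, and
\[
\Gamma(\tau,x)=\int_{\sigma(x)}^\tau e^{\mu u}g(u,x)\,du\qquad\text{for }\tau\ge\sigma(x).
\]
Thus $\sigma(x)$ is the shortest horizon at which an agent with odds $x$ is indifferent about starting a Hail Mary. Absent quitting, $\chi$ and $\Gamma$ are rescalings of the functions $q$ and $\hat y$ of CS. Finally, let
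\[
\tilde\tau=\inf\{\tau\ge\tz:\ \chi(\tau)\le\bar x\ \text{ or }\ g(\tau,\chi(\tau))<0\},\qquad \tilde x=\chi(\tilde\tau).
\]
All these objects are computed from the primitives, without solving the control problem.

\begin{proposition}[Exact Condition]\label{p:exact}
The optimal policy is do--think--do for every deadline and every prior of at most $\bar p$ if and only if
\begin{equation}\label{e:sc}
\Gamma(s,x)<0\ \Longrightarrow\ \Gamma(\tau,x)\le0\qquad\text{for all }x\in[\bar x,\xz),\ \sigma(x)<s<\tau. \tag{SC}
\end{equation}
In that case $\xi=\chi$ on $[\tz,\tilde\tau]$, and for $\tau>\tilde\tau$,
\begin{equation}\label{e:cut}
\max\{\xi(\tau),\bar x\}=\min\{x\in[\tilde x,\xz]:\Gamma(\tau,x)\ge0\}.
\end{equation}
An agent with a prior in $(\pz,\bar p]$ does until her odds $x$ are at least $\xi(\tau)$, if this ever happens. She then thinks until time $\sigma(x)$ remains and finishes with a Hail Mary.
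\end{proposition}

Condition \eqref{e:sc} holds whenever $g(\cdot,x)$ never passes from negative to positive values. If $V$ is twice differentiable, then $\partial_\tau g=\mu(1+x)(V''+\lambda pV')$. We thus recover the structure and uniqueness results of CS with fewer hypotheses.

\begin{corollary}
If $V''+\lambda\bar pV'\le0$, the unique optimal policy is the do--think--do policy of Proposition~\ref{p:exact}. Neither Assumption 1 of CS nor a large prize is needed.
\end{corollary}

\section{Application: Exponential Conversion}\label{s:app}

Suppose that progress replaces the doing arm by one with a known rate $\nu$, prize $B_\nu$, and cost $c_\nu$. Then $V(\tau)=\bar V(1-e^{-\nu\tau})$, where $\bar V=B_\nu-c_\nu/\nu>c/\mu$. CS require $\nu\ge\lambda\bar p$. We allow every $\nu>0$.

\begin{proposition}[Exponential Conversion]\label{p:exp}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\bar V+c/\nu\le B+c/\mu$ or $\nu\ge\lambda\bar p$, the optimal policy is do--think--do.
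\item If $\bar V+c/\nu>B+c/\mu$, it is think--do--split--do. While effort is split,
\[
\lambda p_\tau=\rho(\tau):=\frac{V'(\tau)+c}{K-V(\tau)},\qquad a_\tau=\frac{\rho'(\tau)}{\rho(\tau)(\lambda-\rho(\tau))}\in(0,1).
\]
For some parameters, all four phases have positive length.
\end{enumerate}
\end{proposition}

In the entrepreneurial application of CS, $B_\nu=B$ and $c_\nu=c$. Part (i) then applies however slow conversion is. In part (ii), the belief at which the order of the two activities is irrelevant falls as the deadline approaches. The agent splits her effort so that her own belief falls at the same speed.

\begin{example}
In their Example 6, CS take $B=9$, $c=0.5$, $\lambda=1$, $\mu=0.4$, $\nu=0.5$, $\bar V=K$, and $\bar p=0.8$. They report think--do--think--do on numerical evidence. By Proposition~\ref{p:exp}, a policy with these four phases is never optimal under exponential conversion. Here $\rho(\tau)=\frac12+\frac2{41}e^{\tau/2}$. For long deadlines, the agent thinks until $\tau=2\ln6.15\approx3.63$. She then splits her effort, starting from $a=15/16$, until $\tilde\tau\approx2.2$, and does from then until the deadline. The proof of Proposition~\ref{p:exp} verifies this policy.
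\end{example}

\section{Discussion of Modeling Choices}\label{s:disc}

\paragraph{The Shape of the Value of Progress.} One might hope for a general bound on the number of phases. There is none, even close to the concavity condition of CS.

\begin{proposition}\label{p:any}
Fix $B,c,\lambda,\mu$.
\begin{enumerate}[label=(\roman*)]
\item For each $p_1\in(\pz,1)$ there is an $s>0$ with the following property. For every $T>s$ and every measurable $a:[s,T]\to[0,1]$, there are a prior and a $V$ with $V'>0$ for which the optimal policy is $a$, followed by a Hail Mary from belief $p_1$.
\item For all $\bar p\in(\pz,1)$, $\varepsilon>0$, and $n$, there are a deadline and a smooth $V$ with $V'>0$ and $-V''/V'\ge\lambda\bar p-\varepsilon$ for which the agent has at least $n$ separate spells of pure thinking.
\end{enumerate}
\end{proposition}

\paragraph{Keeping the Doing Arm.} If conversion is slow, the agent may wish to return to her first idea after progress. The value of progress then depends on her belief. Suppose that progress unlocks an independent arm with prize $B$ and cost $c$, and that she can divide her effort freely between the old and the new arm. After $n$ units of effort, the new arm has hazard rate $k(n)$ and survival probability $S(n)=\exp(-\int_0^nk)$. We assume that $k$ is continuous and nonincreasing, and that it equals $c/B$ at most once. The arm's stand-alone value is $V(\tau)=\int_0^\tau S(n)(Bk(n)-c)^+dn$. So that thinking can cover its cost, let $\mu V(\infty)>c$.

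\begin{proposition}\label{p:recall}
In this model, for every deadline and prior, the optimal policy before progress is unique and is do--think--do.
\end{proposition}

CS obtain this pattern in their Example 7 for a risky exponential arm with $\nu=\lambda=1$, $\bar p\le2/3$, $B>2c$, and a prior above $\bar p$. Proposition~\ref{p:recall} removes these restrictions and adds uniqueness.

\section{Final Remarks}\label{s:final}

Uniqueness and the cutoff rule hold whatever the curvature of the value of progress. The order of the phases does depend on its shape, and \eqref{e:sc} says exactly when the order is do--think--do. When \eqref{e:sc} fails, we characterize and compute the policy but give no general formula for the cutoff. We have kept two features of CS throughout: there is no discounting, and a bad doing arm never succeeds.

\appendix
\section{The Optimal Control Problem}

Let $L=\partial_\tau-\lambda x\partial_x+\lambda$, understood as a derivative along doing paths:
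\[
\frac{d}{d\tau}\Big[e^{\lambda\tau}f(\tau,ze^{-\lambda\tau})\Big]=e^{\lambda\tau}(Lf)(\tau,ze^{-\lambda\tau}).
\]
Let $\ell(x)=\lambda^{-1}(\ln(\xz/x))^+$. The function $Z$ is $C^1$, with $\partial_\tau Z=e^{-\lambda\tau}D^+(xe^{\lambda\tau})$ and $\partial_xZ=-c\min\{\tau,\ell(x)\}$. Direct computation gives $L\partial_\tau Z=0$ and
\begin{equation}\label{e:L}
LZ=D^+,\qquad LP-\mu D=g,\qquad LH=g\ \text{ for }x\le\xz .
\end{equation}
Since $P(\tz,\cdot)=0$, the function $h$ is continuous and strictly increasing, with $h(\xz)=0$.

\begin{lemma}\label{l:end}
For $T\le\tz$, the Hail Mary is uniquely optimal. For $T>\tz$, the problem reduces to choosing $a:[\tz,T]\to[0,1]$, with $b=1-a$, to maximize
\[
J(a)=\int_{\tz}^TG_\tau\big[a_\tau D+(1-a_\tau)P\big]d\tau+G_{\tz}Z(\tz,x_{\tz}).
\]
\end{lemma}
\begin{proof}
By \eqref{e:state} and \eqref{e:L}, $(GZ)'=G[aD^++\mu bZ+(1-a)\partial_\tau Z]$ along any path. Integrating gives
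\[
J=Z(T,\bar x)+\int_0^TG\big[bH-aD^--(1-a-b)\partial_\tau Z\big]d\tau .
\]
We have $H<0$ for $\tau<\tz$. Hence, for $T\le\tz$, the integral is nonpositive and vanishes only for the Hail Mary. Quitting at $\tau>\tz$ is strictly worse than thinking until $\tz$, because $P>0$ for $\tau>\tz$.
\end{proof}

We call an allocation on $[\tz,T]$, together with its paths $x$ and $y$, an \emph{extremal} if it satisfies \eqref{e:foc}. Its restriction to any $[\tz,\tau]$ is again an extremal. Along an extremal,
\begin{equation}\label{e:ext}
(Gy)'=Gg,\qquad y'=g-\mu y^++\lambda y^-,
\end{equation}
so $y$ is $C^1$.

\section{Key Lemmata}

Lemma~\ref{l:conc} establishes concavity, and Lemma~\ref{l:paths} records two facts about paths. Lemma~\ref{l:Y} shows that the relative preference is monotone in the odds. Lemma~\ref{l:hm} describes the Hail Mary region.

\begin{lemma}\label{l:conc}
(a) A maximizer of $J$ exists, and every maximizer is an extremal. (b) The maximizer is unique. For any allocations $a$ and $\tilde a$, with $y$ belonging to $a$ and $\tilde G$ to $\tilde a$,
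\begin{equation}\label{e:gap}
J(\tilde a)-J(a)\le\int_{\tz}^T\tilde G_\tau\,y_\tau\,(a_\tau-\tilde a_\tau)\,d\tau .
\end{equation}
In particular, every extremal is optimal.
\end{lemma}
\begin{proof}
\emph{Step 1. Removing the control.} Let $A_\tau=\int_\tau^Ta$, $\kappa=\mu-\lambda$, and $E_\tau=e^{-\mu(T-\tau)}$. Regard $x=\bar xe^{\lambda A}$ and $G=E_\tau e^{\kappa A}$ as functions of $(\tau,A)$. Define $R$ by $\partial_AR=G(D-P)$ and $R(\tau,0)=0$. Since $\frac d{d\tau}R(\tau,A_\tau)=\partial_\tau R-aG(D-P)$,
\begin{equation}\label{e:rep}
J=\int_{\tz}^TF(\tau,A_\tau)\,d\tau+\Phi(A_{\tz}),\qquad F=GP+\partial_\tau R,\quad \Phi=(R+GZ)\big|_{\tau=\tz}.
\end{equation}
By \eqref{e:L},
\begin{align*}
\partial_AF&=G\big[\kappa P+\lambda x\partial_xP+\mu(D-P)-\partial_\tau P\big]=-Gg,\\
\partial_A\Phi&=G\big[D-P+\kappa Z+\lambda x\partial_xZ\big]=-Gh .
\end{align*}
The feasible paths $A$ form a compact set in the uniform norm, on which \eqref{e:rep} is continuous. Hence a maximizer exists.

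\emph{Step 2. Changing the state.} Let $w=\int_0^Ae^{\kappa s}ds$, so that $e^{\kappa A}=1+\kappa w$ and $w'=-a(1+\kappa w)$. The feasible paths are the Lipschitz functions with
\[
w_T=0,\qquad 0\le-w'\le1+\kappa w .
\]
They form a convex set. Moreover,
\begin{equation}\label{e:w}
\partial_wF=-E_\tau\,g(\tau,x),\qquad \partial_w\Phi=-E_{\tz}\,h(x).
\end{equation}

\emph{Step 3. The first-order condition.} Let $\delta=\tilde w-w$. Then $\delta'+\kappa a\delta=(a-\tilde a)(1+\kappa\tilde w)$. Together with \eqref{e:y}, this gives
\[
(Ey\delta)'=Eg\delta+\tilde Gy(a-\tilde a).
\]
Integrate and use $\delta_T=0$. By \eqref{e:w}, the derivative of $J$ at $w$ in the direction $\delta$ is
\[
-\int_{\tz}^TEg\delta\,d\tau-E_{\tz}h(x_{\tz})\delta_{\tz}=\int_{\tz}^T\tilde Gy(a-\tilde a)\,d\tau .
\]
At a maximizer this is nonpositive for every $\tilde a$. Taking $\tilde a=\mathbf 1_{\{y<0\}}$ yields \eqref{e:foc} and proves (a).

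\emph{Step 4. Concavity.} The functions $g$ and $h$ are strictly increasing in $x$, and $x$ is strictly increasing in $w$. By \eqref{e:w}, $J$ is strictly concave in the path $w$. This gives uniqueness and \eqref{e:gap}.
\end{proof}

\begin{lemma}\label{l:paths}
(a) If an extremal has $x_{\tz}\ge\xz$, then $x$ is constant and $y>0$ on $(\tz,T]$. Hence an extremal with $x_T<\xz$ has $x<\xz$ throughout $[\tz,T]$.

(b) For any allocation with $a=1$ on $[\tz,s]$ and $x_{\tz}\le\xz$, we have $y_\tau=H(\tau,x_\tau)$ on $[\tz,s]$. For any allocation with $a=0$ on $[s,\tau]$ and $y_s=0$, we have $e^{\mu\tau}y_\tau=\int_s^\tau e^{\mu u}g(u,x_s)du$.
\end{lemma}
\begin{proof}
(a) The function $g=(1+x)\mu V'+\lambda(\mu V-c)-\mu D$ is positive for $\tau\ge\tz$ and $x\ge\xz$. Since $y_{\tz}\ge0$, \eqref{e:ext} makes $y$ positive just above $\tz$. As long as it is positive, $x$ is constant and $Gy$ increases. So it stays positive.

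(b) Both claims follow from \eqref{e:y}, using $LH=g$ for the first.
\end{proof}

Let $Y(T,x)$ be the value of $y_T$ on the optimal path that starts at $(T,x)$. By Lemma~\ref{l:conc}, $y_\tau=Y(\tau,x_\tau)$ along every extremal.

\begin{lemma}\label{l:Y}
The function $Y$ is continuous and strictly increasing in $x$.
\end{lemma}
\begin{proof}
After rescaling $[\tz,T]$ to unit length, the feasible paths form a fixed compact set, and \eqref{e:rep} is jointly continuous in the path and the initial state. By the maximum theorem and uniqueness, the optimal path is continuous in $(T,x)$. So is $Y(T,x)=G_{\tz}h(x_{\tz})+\int_{\tz}^TGg\,d\tau$.

Since $Y(\tz,\cdot)=h$, it remains to consider $T>\tz$. Take optimal paths with $x_T<\hat x_T$. If they meet at some $\tau$, they coincide on $[\tz,\tau]$ by uniqueness. Hence $x\le\hat x$ throughout. By \eqref{e:ext},
\[
(\hat y-y)'=g(\tau,\hat x_\tau)-g(\tau,x_\tau)-r_\tau(\hat y-y)
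\]
for a measurable $r_\tau$ between $\lambda$ and $\mu$. The difference $\hat y-y$ is nonnegative at $\tz$. The forcing term is nonnegative, and it is positive near $T$. Thus $\hat y_T>y_T$.
\end{proof}

We now define $\xi(\tau)=\inf\{x>0:Y(\tau,x)>0\}$ and $p^*=1/(1+\xi)$. By Lemma~\ref{l:Y}, $\xi$ is continuous and $Y(\tau,x)$ has the sign of $x-\xi(\tau)$. Also $\xi(\tz)=\xz$, and $\xi(\tau)<\xz$ for $\tau>\tz$ by Lemma~\ref{l:paths}(a).

Similarly, for $\tau\ge\tz$ the function $H(\tau,\cdot)$ is strictly increasing on $(0,\xz]$, and $H(\tau,\xz)=P(\tau,\xz)$. Hence $\chi$ is continuous, $\chi(\tz)=\xz$, and $\chi(\tau)<\xz$ for $\tau>\tz$. Put $\zeta(\tau)=e^{\lambda\tau}\chi(\tau)$.

\begin{lemma}\label{l:hm}
(a) Where $\tau>\tz$ and $\chi>0$, the function $\zeta$ is locally Lipschitz. Almost everywhere there, $\zeta'=-m(\tau)g(\tau,\chi(\tau))$ for a locally bounded $m\ge0$.

(b) We have $\tz<\tilde\tau\le\tz+\ell(\bar x)$. On $[\tz,\tilde\tau]$, the function $\chi$ is strictly decreasing, $g(\tau,\chi(\tau))\ge0$, and $\xi=\chi$. The Hail Mary is optimal from $(\tau,x)$ if $\tau\le\tilde\tau$ and $x\le\chi(\tau)$.

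(c) If $\tilde x>\bar x$, then $g(\tilde\tau,\tilde x)=0$, the function $\chi$ is strictly decreasing near $\tilde\tau$, and there are $u_n\downarrow\tilde\tau$ with $g(u_n,\chi(u_n))<0$.
\end{lemma}
\begin{proof}
(a) Let $N(\tau,z)=e^{\lambda\tau}H(\tau,ze^{-\lambda\tau})$, so that $N(\tau,\zeta(\tau))=0$. For $t$ near $\tau$, \eqref{e:L} gives
\[
N(t,\zeta(t))-N(t,\zeta(\tau))=-\int_\tau^te^{\lambda u}g(u,\zeta(\tau)e^{-\lambda u})\,du .
\]
The difference quotients of $N(t,\cdot)$ are at least $\mu V(t)-c>0$, because $Z$ and $\partial_\tau Z$ are nonincreasing in $x$. The claim follows, with $m(\tau)\le e^{\lambda\tau}/(\mu V(\tau)-c)$.

(b) We have $\tilde\tau>\tz$ because $g(\tz,\xz)>0$ and $\xz>\bar x$. Below $\tilde\tau$, $g(\tau,\chi(\tau))\ge0$, so $\zeta$ is nonincreasing by (a). This bounds $\tilde\tau$ and makes $\chi$ strictly decreasing. A doing path from $x\le\chi(\tau)$ satisfies $x_u\le\zeta(\tau)e^{-\lambda u}\le\chi(u)$ for $u\in[\tz,\tau]$. Along it, $y=H\le0$ by Lemma~\ref{l:paths}(b), so it is an extremal. Taking $x=\chi(\tau)$ gives $Y(\tau,\chi(\tau))=0$.

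(c) The first and last claims follow from the definition of $\tilde\tau$ and continuity. By (a), $\chi'=e^{-\lambda\tau}\zeta'-\lambda\chi$ is then negative almost everywhere near $\tilde\tau$.
\end{proof}

\section{Proofs of Statements in the Main Text}

\subsection{Proof of Proposition~\ref{p:main} and Corollary~\ref{c:alg}}

Lemmata~\ref{l:end} and \ref{l:conc} give existence, uniqueness, and (i). The optimal policy obeys the cutoff rule because $y_\tau$ has the sign of $x_\tau-\xi(\tau)$.

Now take any two allocations $a,\hat a$ that obey the rule. If $x_\tau<\hat x_\tau$, then $x_\tau<\xi(\tau)$ or $\hat x_\tau>\xi(\tau)$. Thus $a_\tau\ge\hat a_\tau$ at almost all such times. It follows that $|\ln x_\tau-\ln\hat x_\tau|$ cannot grow as the deadline approaches. With equal priors the two paths coincide, which proves (ii). With different priors, the more optimistic agent does weakly more until the paths meet, and they coincide afterwards. This proves (iv). For (iii), split effort requires $y=0$, and $y'=0$ almost everywhere on $\{y=0\}$. Now apply \eqref{e:ext}.

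The differential equation in the algorithm is Lipschitz in $(x,y)$ on bounded sets and has linear growth, so $x_T$ is continuous in $z$. Since $ze^{-\lambda T}\le x_T\le z$, the required $z$ exists. For any $\tilde a$, the term $y(a-\tilde a)$ is nonpositive unless $-\varepsilon<y<0$. In that case it is at most $|y|(1-|y|/\varepsilon)\le\varepsilon/4$. Since $\tilde G\le1$, \eqref{e:gap} gives the bound. \qed

\subsection{Proof of Proposition~\ref{p:exact}}

\paragraph{Necessity.} Suppose that all the policies in question are do--think--do. Let $x\in[\bar x,\xz)$.

\emph{Step 1. If $\xi(\tau)<x$, then $\sigma(x)<\tau$, and on $[\sigma(x),\tau]$ we have $\xi\le x$ and $\Gamma(\cdot,x)\ge0$.} The optimal policy from $(\tau,x)$ starts by thinking. So it thinks on some $[s,\tau]$ and does on $[\tz,s]$. By Lemma~\ref{l:paths}(a), $y_{\tz}<0$. Hence $s>\tz$ and $y_s=0$. By Lemma~\ref{l:paths}(b), $\chi(s)=x$ and $x<x_u\le\chi(u)$ for $u<s$. Thus $s=\sigma(x)$, and $\Gamma(u,x)=e^{\mu u}Y(u,x)\ge0$ on $[s,\tau]$.

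\emph{Step 2. If $\tau>\sigma(x)$ and $\xi(\tau)\ge x$, then $g(\tau,x)\le0$.} Let $z=\xi(\tau)<\xz$. Apply Step 1 to odds $z'\downarrow z$, noting that $\sigma(z')\le\sigma(x)$. This gives $\xi\le z$ on $[\sigma(x),\tau]$. Starting from $(\tau,z)$, thinking until $\sigma(x)$ and continuing optimally therefore obeys the cutoff rule and is optimal. On this path $y\ge0$ just below $\tau$, and $y_\tau=0$. Hence $g(\tau,x)\le g(\tau,z)=y'_\tau\le0$.

If $\Gamma(s,x)<0$, Step 1 gives $\xi(\tau)\ge x$ for all $\tau\ge s$. By Step 2, $\Gamma(\cdot,x)$ is nonincreasing from $s$ on. This proves \eqref{e:sc}.

\paragraph{Sufficiency.} Assume \eqref{e:sc}. We show that from every state with $\max\{\xi(\tau),\bar x\}\le x<\xz$, it is optimal to think until $\sigma(x)$ and then use the Hail Mary. This suffices, because the agent does until she first reaches such a state. For $\tau\le\tilde\tau$, the proposed policy obeys the cutoff rule by Lemma~\ref{l:hm}(b).

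Let $\tau>\tilde\tau$. On $[\tilde x,\xz]$, $\sigma$ is the inverse of the restriction of $\chi$ to $[\tz,\tilde\tau]$, so $\Gamma(\tau,\cdot)$ is continuous there. It is also strictly increasing. Indeed, raising $x$ raises the integrand and adds times $u\le\tilde\tau$ at which $g(u,x)\ge g(u,\chi(u))\ge0$. Since $\Gamma(\tau,\xz)>0$, the right-hand side of \eqref{e:cut} is a well-defined number $\pi<\xz$.

For $x\in(\pi,\xz)$ we have $\Gamma(\tau,x)>0$, so \eqref{e:sc} gives $\Gamma(\cdot,x)\ge0$ on $[\sigma(x),\tau]$. By continuity this also holds for $x=\pi$. By Lemmata~\ref{l:paths}(b) and \ref{l:hm}(b), the proposed policy is an extremal for every $x\in[\pi,\xz)$, and $Y(\tau,x)=e^{-\mu\tau}\Gamma(\tau,x)$.

It remains to show that $\pi=\max\{\xi(\tau),\bar x\}$. If $\Gamma(\tau,\pi)=0$, then $\xi(\tau)=\pi\ge\bar x$. Otherwise $\pi=\tilde x$, $\Gamma(\tau,\tilde x)>0$, and $\xi(\tau)<\tilde x$, so we must show that $\tilde x=\bar x$. If not, take $u_n$ from Lemma~\ref{l:hm}(c). For large $n$, $\chi(u_n)>\bar x$ and $\sigma(\chi(u_n))=u_n$. Hence $\Gamma(\cdot,\chi(u_n))$ is negative just above $u_n$. But $\Gamma(\tau,\chi(u_n))\to\Gamma(\tau,\tilde x)>0$, contradicting \eqref{e:sc}. \qed

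\subsection{Proof of Proposition~\ref{p:exp}}

By Lemma~\ref{l:paths}(a), we may assume that $\bar p>\pz$. Let $\Delta=K-\bar V$ and $v=\bar Ve^{-\nu\tau}$. Then
\[
g=\mu(1+x)\big[(\nu-\lambda p)v+c-\lambda p\Delta\big]=\mu(c+\nu v)(x-\beta(\tau)),\qquad \beta=\lambda\frac{\Delta+v}{c+\nu v}-1 .
\]

\paragraph{Part (i).} If $\lambda p\le\nu$, then $g$ is nonincreasing in $\tau$. If $\lambda p>\nu$ and $\nu\Delta\ge c$, then $g<0$. Thus \eqref{e:sc} holds.

\paragraph{Part (ii).} Now $\nu\Delta<c$, so $\beta'<0$ and $\beta<\lambda/\nu-1$. Suppose first that $\tilde x=\bar x$. Then $g(\tau,\bar x)>0$ for $\tau>\tilde\tau$. By Lemmata~\ref{l:paths}(b) and \ref{l:hm}(b), the agent thinks while $\tau>\tilde\tau$ and does afterwards. So suppose that $\tilde x>\bar x$. Then $\beta(\tilde\tau)=\tilde x>0$, and hence $\nu<\lambda$.

\emph{Step 1. Where splitting is feasible.} Let $\psi=e^{\lambda\tau}\beta$. Then $\psi'$ has the sign of
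\[
Q(v)=(c+\nu v)\big(\lambda\Delta-c+(\lambda-\nu)v\big)-\nu v(c-\nu\Delta).
\]
If $\lambda\Delta\le c$, then $Q(v)/v$ is strictly increasing in $v>0$. If $\lambda\Delta>c$, then $Q(v)>cv(\lambda-\nu)(1-\nu/\lambda)>0$. In both cases there is a $\hat\tau\in[0,\infty]$ with $\psi'>0$ below $\hat\tau$ and $\psi'<0$ above it.

We claim that $\tilde\tau<\hat\tau$. By Lemma~\ref{l:hm}(c), there is a $u$ just above $\tilde\tau$ with $\zeta(u)<\psi(u)$. Let $t$ be the largest point of $[\tilde\tau,u]$ at which $\zeta=\psi$. By Lemma~\ref{l:hm}(a), $\zeta$ is nondecreasing on $[t,u]$. Hence $\psi(u)>\psi(t)$, which proves the claim.

\emph{Step 2. Splitting is optimal on $x=\beta$.} On $(\tilde\tau,\hat\tau)$ we have $\beta>0$ and $a:=-\beta'/(\lambda\beta)\in(0,1)$. This effort keeps $x_\tau=\beta(\tau)$. It equals the stated expression because $\rho=\lambda/(1+\beta)$. For any finite $s\in[\tilde\tau,\hat\tau]$, use it on $[\tilde\tau,s]$ and follow it by the Hail Mary. Then $y=0$ on $[\tilde\tau,s]$, so the path is an extremal. In particular, $\xi(s)=\beta(s)$.

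\emph{Step 3. The order of the phases.} Consider the optimal path. Suppose that $y_t>0$. Between $t$ and the largest zero of $y$ below $t$, the odds are constant and $g$ is somewhere positive. Since $\beta$ decreases, $g$ and $y$ then stay positive on $[t,T]$. So there is a $u$ with $y>0$ on $(u,T]$ and $y\le0$ on $[\tz,u]$.

Next, $y<0$ on $(\hat\tau,u)$. A zero $t$ there would be a local maximum, giving $x_t=\beta(t)$. Then $x_\tau\ge\psi(t)e^{-\lambda\tau}>\beta(\tau)$ for $\tau>t$, and $y$ would turn positive.

Let $s$ be the largest zero of $y$ in $[\tz,\min\{u,\hat\tau\}]$. If there is none, the policy is think--do. Otherwise the agent thinks on $(u,T]$, does on $(s,u)$, and has $x_s=\xi(s)$. From there she follows the path of Step 2 if $s>\tilde\tau$, and the Hail Mary if $s\le\tilde\tau$.

\paragraph{The example.} Here $\xz=17$, and evaluation gives $H(3,1/3)>0.29$ and $\beta(3)>0.39$. Hence $\chi(3)<\beta(3)$, so $\tilde\tau\le3$ and $\tilde x\ge\beta(\tilde\tau)>1/4=\bar x$. The splitting effort is $(2\rho-1)/(4\rho(1-\rho))$. Thus $\hat\tau$ is finite, with $\rho(\hat\tau)=(1+\sqrt5)/4>0.8$. Take the extremal of Step 2 with $s=2\ln6.15$, where $\rho(s)=0.8$, and extend it to larger $\tau$ by thinking. It remains an extremal because $\beta$ decreases. The agent never quits, since her terminal odds are $\psi(\tilde\tau)\le\psi(s)=6.15^2/4<17$.

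\paragraph{Four phases.} Keep these parameters, except for the prior. Take $s$ slightly below $\hat\tau$ and extend the extremal of Step 2 by doing. Then
\[
e^{\lambda\tau}y_\tau=\int_s^\tau\mu(V'(u)+c)\big(\psi(s)-\psi(u)\big)du .
\]
This is negative on $(s,\hat\tau]$, and it is positive at $\hat\tau+1$ if $s$ is close enough to $\hat\tau$. At its first zero above $s$ we have $g\ge0$. Extending by thinking from that point keeps $y>0$. The result is an extremal with four phases, and it is optimal for its own initial state. \qed

\subsection{Proof of Proposition~\ref{p:any}}

(i) Let $x_1$ be the odds of $p_1$, let $\nu=\lambda p_1$, and let $V_1(\tau)=(K-c/\nu)(1-e^{-\nu\tau})$. This is admissible because $\nu B>c$. For $V_1$, the function $g$ has the sign of $x-x_1$. Apply Lemma~\ref{l:hm} with $\bar x=x_1$. Part (c) forces $\tilde x=x_1$. With $s=\tilde\tau$, the Hail Mary from $(s,x_1)$ is therefore an extremal with $y_s=0$.

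Given $a$, let $p_\tau$ be the belief path on $[s,T]$ that ends at $p_s=p_1$. Extend it as a constant on either side. Put $\rho=\lambda p_\tau$, and define $V$ by
\[
V'=\rho(K-V)-c,\qquad V(0)=0 .
\]
Then $V=V_1$ on $[0,s]$. Almost everywhere,
\begin{equation}\label{e:V2}
V''=a_\tau\mathbf 1_{[s,T]}(\tau)(\lambda-\rho)(V'+c)-\rho V'.
\end{equation}
Hence $V'(\tau)\ge(\nu K-c)e^{-\lambda\tau}>0$. By construction $g(\tau,x_\tau)=0$ on $[s,T]$, so $y=0$ there. The policy is an extremal, and thus uniquely optimal for the prior $p_T$.

(ii) Let $\alpha:(0,1)\to[0,1]$ be smooth and compactly supported, consisting of $n$ separated bumps. Use (i) with $T=s+1$, $a_\tau=\delta\alpha(\tau-s)$, and $x_1=\bar x\exp(\lambda\delta\int\alpha)$, where $\delta>0$ is small. Then the prior is $\bar p$, the function $V$ is smooth, and there are at least $n$ spells of pure thinking. As $\delta\to0$, $p_1\to\bar p$, and $s$ stays bounded by Lemma~\ref{l:hm}(b). By \eqref{e:V2},
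\[
-\frac{V''}{V'}\ge\lambda p_1-\delta\lambda\Big(1+\frac{ce^{\lambda T}}{\nu K-c}\Big),
\]
and the right-hand side tends to $\lambda\bar p$. \qed

\subsection{Proof of Proposition~\ref{p:recall}}

Let $W(\tau,x)/(1+x)$ be the value of progress. Redefine $P=\mu W-c(1+x)$, $H=P-\mu Z-\partial_\tau Z$, and $g=LP-\mu D$.

\paragraph{Step 1. Computing $g$.} After progress, the smallest probability that $t$ units of effort all fail is $\Sigma(t,x)/(1+x)$, where
\[
\Sigma(t,x)=\min_{0\le n\le t}S(n)\big(e^{-\lambda(t-n)}+x\big).
\]
Both factors are log-convex in $n$, the second strictly. So the minimizer $n$ is unique and continuous, and always pulling an arm with the highest hazard rate attains it for all $t$ at once. Let $\eta=\lambda/(1+xe^{\lambda(t-n)})$ be the hazard rate of the old arm. Then $\Sigma$ is $C^1$, with $\partial_x\Sigma=S(n)$ and $\partial_t\Sigma=-\max\{k(n),\eta\}\Sigma$. Hence $L\Sigma=-(k(n)-\eta)^+\Sigma$. If $n<t$, then $k(t)\le k(n)\le\eta\le\lambda/(1+x)$. In all cases, therefore,
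\[
L\Sigma=-\phi,\qquad \phi(t,x)=S(t)\big((1+x)k(t)-\lambda\big)^+ .
\]

We have $W(\tau,x)=\max_{t\le\tau}U(t,x)$, where $U=B(1+x-\Sigma)-c\int_0^t\Sigma$. Let $n^\circ=\sup\{n:k(n)>c/B\}\in(0,\infty]$. The unique maximizer is $t=\min\{\tau,n^\circ+\ell(x)\}$. By the envelope theorem, $W$ is $C^1$ and $LW=LU(t,x)=D+B\phi(t,x)+c\int_0^t\phi$. Since $\phi(u,x)=0$ for $u\ge n^\circ$ and $x\le\xz$, we may replace $t$ by $\bar t=\min\{\tau,n^\circ\}$. Thus
\[
LW=D+\Lambda,\qquad g=\mu\Lambda-\lambda c,\qquad \Lambda(\tau,x)=B\phi(\bar t,x)+c\int_0^{\bar t}\phi(u,x)\,du .
\]
On $[0,n^\circ]$, the function $e^{ct/B}\phi(t,x)$ is nonincreasing in $t$. So $g$ is nonincreasing in $\tau$. It is nondecreasing in $x$, and strictly increasing wherever $g>-\lambda c$.

\paragraph{Step 2. Necessary conditions.} The flow payoff of each arm is collected only while the other has not succeeded. Hence
\begin{equation}\label{e:sub}
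\max\{Z,(1+x)V\}\le W\le Z+(1+x)V .
\end{equation}
It follows that $H\le(1+x)(\mu V-c)\le P$. For $x\ge\xz$, the functions $P$, $H$, and $g$ are those of the baseline model. The proofs of Lemmata~\ref{l:end}, \ref{l:conc}(a), and \ref{l:paths} therefore apply unchanged. They settle the cases $T\le\tz$ and $\bar x\ge\xz$, so assume that $T>\tz$ and $\bar x<\xz$.

\paragraph{Step 3. Single crossing of $H$.} We claim that, for $\tau>0$ and $x<x'<\xz$,
\begin{equation}\label{e:Hsc}
H(\tau,x)\ge0\ \Longrightarrow\ H(\tau,x')>0 .
\end{equation}
Let $\Theta=(W-Z)/(1+x)$, which lies in $[0,V]$ by \eqref{e:sub}. Integrating $L(W-Z)=\Lambda$ along a doing path of length $r\le\min\{\tau,\ell(x)\}$ gives
\[
\Theta(\tau,x)=\int_0^r\omega(u,x)\frac{\Lambda(\tau-u,xe^{\lambda u})}{1+xe^{\lambda u}}\,du+\omega(r,x)\,\Theta(\tau-r,xe^{\lambda r}),
\]
where $\omega(u,x)=(e^{-\lambda u}+x)/(1+x)$. Use $r=\min\{\tau,\ell(x')\}>0$ for both $x$ and $x'$. The weight $\omega$ is strictly increasing in $x$ for $u>0$, and $\Lambda/(1+x)$ is nonnegative and nondecreasing in $x$. For $x'$, the last factor takes its largest possible value, $V(\tau-r)$. So $\Theta(\tau,x)>0$ implies $\Theta(\tau,x')>\Theta(\tau,x)$. Since $H/(1+x)=\mu\Theta-c-\partial_\tau Z/(1+x)$, \eqref{e:Hsc} follows. As $H(\tz,\cdot)\le0$, we also obtain $h<0$ on $(0,\xz)$.

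\paragraph{Step 4. The pattern.} Along an extremal, $x_\tau$ is nonincreasing in $\tau$, and so is $g(\tau,x_\tau)$. Thus $Gy$ starts negative, strictly rises, is constant, and strictly falls, where any of these pieces may be absent. The set $\{y\ge0\}$ is therefore empty or an interval $[s,t]$ with $s>\tz$. Outside it, the agent does. Inside it, either $y>0$ on $(s,t)$, or $y$ and $g(\tau,x_\tau)$ vanish throughout $(s,t)$. In the latter case the monotonicity of $g$ forces $x$ to be constant. In both cases she thinks.

\paragraph{Step 5. Uniqueness.} Suppose that an extremal thinks on $[s,t]$ at odds $z$, with $s<t$. Lemma~\ref{l:paths} and \eqref{e:Hsc} give $H(s,z)=0$ and $H(u,z)<0$ for $\tz\le u<s$. So $z$ determines $s$, and it determines $t$ by Bayes' rule. Doing throughout is not an extremal in this case: it would have $x_s>z$ and hence $y_s=H(s,x_s)>0$.

Two different extremals must therefore think on intervals $[s_i,t_i]$ at odds $z_1<z_2$. Then $t_2<t_1\le T$, and $s_2<s_1$ by \eqref{e:Hsc}. On the second extremal, $y$ vanishes at both $s_2$ and $t_2$, and $g(t_2,z_2)\le0$. Also $g(s_1,z_2)>g(s_1,z_1)\ge0$. Hence $s_1<t_2$, and $g(\cdot,z_2)>0$ on $[s_2,s_1]$. By Lemma~\ref{l:paths}(b),
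\[
0=\int_{s_2}^{t_2}e^{\mu u}g(u,z_2)\,du>\int_{s_1}^{t_2}e^{\mu u}g(u,z_1)\,du\ge0,
\]
a contradiction. There is thus only one extremal, and it is the optimal policy. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Bonatti, A. and J. H\"orner (2011). Collaborating. \emph{American Economic Review} 101, 632--663.
\item Bradt, R. N., S. M. Johnson and S. Karlin (1956). On sequential designs for maximizing the sum of $n$ observations. \emph{Annals of Mathematical Statistics} 27, 1060--1074.
\item Carnehl, C. and J. Schneider (2023). On risk and time pressure: When to think and when to do. \emph{Journal of the European Economic Association} 21, 1--47. arXiv:2111.07451.
\item Che, Y.-K. and K. Mierendorff (2019). Optimal dynamic allocation of attention. \emph{American Economic Review} 109, 2993--3029.
\item Keller, G., S. Rady and M. Cripps (2005). Strategic experimentation with exponential bandits. \emph{Econometrica} 73, 39--68.
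\item Kim, Y. and C. R. Taylor (2026). When to stage? Optimal contracts and dynamic project organization. arXiv:2612.06077.
\item Manne, A. S. (1960). Linear programming and sequential decisions. \emph{Management Science} 6, 259--267.
\item Spence, M. and D. Starrett (1975). Most rapid approach paths in accumulation problems. \emph{International Economic Review} 16, 388--403.
\item Wu, N. (2026). Solving problems of unknown difficulty. arXiv:2604.00156.
\end{list}

\end{document}
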